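\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{propos}{Proposition}[section]
\newtheorem{lemma}[propos]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[propos]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\X}{\mathcal{X}^s_0(\Omega)}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Localized finite differences for the fractional Poisson problem]
{A short proof of the estimates on localized finite differences for the fractional Poisson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the estimates of Akagi, Schimperna, Segatti and Spinolo on localized finite differences of solutions to the fractional Poisson problem. A localized translation by a vector $h$ increases the $L^2$ norm and the $H^1$ seminorm by a factor at most $1+C|h|$. By exact interpolation it does the same to the $H^s$ seminorm, and the estimates follow by expanding a square. The proof uses no commutator estimate, singular integral, extension problem or bootstrap. It gives explicit constants and shows that the Lipschitz cone condition on the domain can be dropped.
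\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Dirichlet problem
\begin{equation}\label{eq:DP}
\begin{cases}
(-\Delta)^s u = f & \text{in } \Omega,\\
u = 0 & \text{in } \RN\setminus\Omega,
\end{cases}
\end{equation}
where $s\in(0,1)$, the set $\Omega\subset\RN$ is open and bounded, and $f\in L^2(\RN)$. Solutions are sought in
\[
\X := \big\{ v\in H^s(\RN):\ v=0 \text{ a.e.\ in } \RN\setminus\Omega \big\},
\]
and we write $\|v\|_s:=\|(-\Delta)^{s/2}v\|_{L^2(\RN)}$. The weak formulation is recalled in \S~\ref{ss:poisson}.

Translations do not preserve $\X$, so finite differences of $u$ have to be localized. Fix a cut-off function $\phi$ with
\begin{equation}\label{e:phi}
\phi\in W^{1,\infty}(\RN),\qquad 0\le\phi\le1,
\end{equation}
and let $L$ be its Lipschitz constant. For $h\in\RN$ and a function $v$ on $\RN$, set
\[
v_h(x):=v(x+h),\qquad T_hv:=\phi\, v_h+(1-\phi)\,v .
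\]
Our aim is a short proof of the following form of the main result of Akagi, Schimperna, Segatti and Spinolo \cite[Theorem~1]{ASSS}.

\begin{theorem}\label{t:main}
Let $\Omega\subset\RN$ be open and bounded, let $f\in L^2(\RN)$, and let $u\in\X$ be the weak solution of \eqref{eq:DP}. Suppose that $\phi$ satisfies \eqref{e:phi}, that $|h|<1$, and that
\begin{equation}\label{e:adm}
\phi\,u_h=0\quad\text{a.e.\ in }\RN\setminus\Omega .
\end{equation}
Then, with $\Lambda:=1+2(\operatorname{diam}\Omega)^s$,
\begin{equation}\label{eq:key1}
\|T_hu-u\|_{L^2(\RN)}^2\le\|u_h-u\|_{L^2(\RN)}^2
\le 4\Lambda^2\,|h|^{2s}\,\|f\|_{\X'}^2
\end{equation}
and
\begin{equation}\label{eq:key2}
\|T_hu-u\|_s^2\le 4\Lambda^2(1+L)^2\,|h|^s\,\|f\|_{L^2(\RN)}\,\|f\|_{\X'} .
\end{equation}
\end{theorem}

This statement contains the original one, as the following comments show.
\begin{itemize}
\item In \cite{ASSS}, estimate \eqref{eq:key2} is proved when $\Omega$ satisfies a $(\rho,\theta)$-Lipschitz cone condition, $|h|\le\rho\sin\theta/4$ and $\operatorname{supp}\phi\subseteq B_1(0)$. None of these assumptions is needed here. The bound $|h|<1$ is a standing convention of \cite{ASSS}; for larger $h$ see Remark~\ref{r:more}.
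\item Hypothesis \eqref{e:adm} follows from the hypothesis $\phi u_h\in\X$ of \cite{ASSS}. The last factor in \eqref{eq:key2} is at most the norm $\|f\|_{H^{-s}(\RN)}$ used there, see \eqref{e:duals}.
\item In \cite{ASSS} the symbol $\|\cdot\|_s$ stands for the Gagliardo seminorm. It equals ours up to a factor depending only on $N$ and $s$ \cite[Propositions~3.4 and~3.6]{DPV}, so the choice affects only the constants.
\end{itemize}

The theorem is a quick consequence of the next inequality, which involves neither the equation nor the domain.

\begin{propos}\label{p:contr}
Let $\phi$ satisfy \eqref{e:phi}. For all $h\in\RN$ and $v\in H^s(\RN)$ we have $T_hv\in H^s(\RN)$ and
\begin{equation}\label{e:contr}
\|T_hv\|_s\le(1+2L|h|)\,\|v\|_s .
\end{equation}
\end{propos}

We now describe earlier work. The operator $T_h$, and the idea of comparing the energies of $u$ and $T_hu$, come from Savar\'e's treatment of second order equations \cite{Sav}; see also \cite{SS}. In the fractional case the difficulty is to bound $\|T_hu\|_s^2-\|u\|_s^2$. This has been approached in three ways.
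\begin{itemize}
\item In \cite{ASSS} one expands $(-\Delta)^{s/2}T_hu$ and controls the remainder by a commutator estimate of Kenig, Ponce and Vega \cite{KPV}. This gives \eqref{eq:key2} with any exponent below $s$. The exponent $s$ is then reached by a bootstrap through domain perturbation and Besov estimates, which is where the cone condition enters.
\item Borthagaray and Nochetto \cite{BN} estimate the increment of the fractional energy under $T_h$ by elementary means, and obtain sharper Besov regularity. The method is carried over to the Riesz fractional gradient in \cite{BDR}. Unlike \eqref{e:contr}, the bound in \cite{BN} does not gain a full power of $|h|$ from $H^s$ regularity alone. To get this gain, Borthagaray, Li and Nochetto \cite[\S~2.3]{BLN} replace $T_hv$ by a different function, $v(x+\phi(x)h)$.
\item Faustmann, Marcati, Melenk and Schwab \cite[\S~3.1]{FMMS} apply $T_h$ to the Caffarelli--Silvestre extension \cite{CS} and perform Savar\'e's computation in a weighted Sobolev space on a half-space. This is the argument closest to ours. Combined with the trace theory of that space and the minimality of the extension, it also leads to a bound of the type \eqref{e:contr}.
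\end{itemize}

Our contribution is the observation that $T_h$ never has to be estimated in a fractional or weighted space. The cases $s=0$ and $s=1$ of \eqref{e:contr} are essentially Savar\'e's computation and take one line each. The intermediate cases follow from a classical interpolation inequality, which loses nothing in the constant. This last point is essential: the leading terms in $\|T_hu\|_s^2-\|u\|_s^2$ cancel only because the factor in \eqref{e:contr} tends to $1$ as $h\to0$.

The note is organized as follows. In \S~\ref{s:back} we prove the standard facts that we need, including the interpolation inequality. In \S~\ref{s:loc} we prove Proposition~\ref{p:contr} and Theorem~\ref{t:main}. Beyond basic integration theory, we use only Plancherel's theorem and the product rule in $H^1(\RN)$.

\subsection{Notation}
Functions are real valued unless otherwise stated. We use the following symbols.
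\begin{itemize}
\item $(\cdot,\cdot)$: the scalar product of $L^2(\RN)$.
\item $\hat v$: the Fourier transform of $v$, normalized to be unitary on $L^2(\RN)$.
\item $\|v\|_\sigma:=\big(\int_{\RN}|\xi|^{2\sigma}|\hat v|^2\dd\xi\big)^{1/2}$, for $v\in L^2(\RN)$ and $\sigma\in[0,1]$. In particular, $\|v\|_0=\|v\|_{L^2(\RN)}$ and $\|v\|_1=\|\nabla v\|_{L^2(\RN)}$.
\item $H^\sigma(\RN)$: the space of $v\in L^2(\RN)$ with $\|v\|_\sigma<\infty$. Both $H^s(\RN)$ and $\X$ carry the norm $(\|v\|_0^2+\|v\|_s^2)^{1/2}$.
\item $H^{-s}(\RN)$, $\X'$: the dual spaces of $H^s(\RN)$ and $\X$.
\item $[\cdot,\cdot]_s$: the symmetric bilinear form with $[v,v]_s=\|v\|_s^2$.
\end{itemize}

\section{Background material: weak solutions and interpolation}\label{s:back}

\subsection{The Poisson problem}\label{ss:poisson}
A function $u\in\X$ is a weak solution of \eqref{eq:DP} if
\begin{equation}\label{e:weak}
[u,\varphi]_s=(f,\varphi)\qquad\text{for every }\varphi\in\X .
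\end{equation}
The definition of the dual norms gives
\begin{equation}\label{e:duals}
\|f\|_{\X'}\le\|f\|_{H^{-s}(\RN)}\le\|f\|_0 .
\end{equation}

Let $\sigma\in[0,1]$. Since $|e^{i\xi\cdot h}-1|\le\min\{2,|\xi||h|\}\le 2^{1-\sigma}|\xi|^\sigma|h|^\sigma$, Plancherel's theorem yields
\begin{equation}\label{e:transl}
\|v_h-v\|_0\le 2^{1-\sigma}|h|^\sigma\|v\|_\sigma
\qquad\text{for all } v\in H^\sigma(\RN),\ h\in\RN .
\end{equation}
If $v\in\X$ and $|h|=2\operatorname{diam}\Omega$, then $v_h=0$ a.e.\ in $\Omega$. Hence \eqref{e:transl} contains the Poincar\'e inequality
\[
\|v\|_0\le\|v_h-v\|_0\le 2(\operatorname{diam}\Omega)^s\|v\|_s ,
\]
and the norm of $v$ in $\X$ is at most $\Lambda\|v\|_s$. In particular, \eqref{e:weak} has exactly one solution. Taking $\varphi=u$ gives $\|u\|_s^2\le\Lambda\|f\|_{\X'}\|u\|_s$, so that
\begin{equation}\label{e:apriori}
\|u\|_s\le\Lambda\|f\|_{\X'} .
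\end{equation}

\subsection{Exact interpolation}
The next lemma is a special case of an inequality of Heinz \cite{Heinz}. We include the standard proof by the quadratic $K$-functional, cf.\ \cite[Appendix~B]{McL}.

\begin{lemma}\label{l:interp}
Let $T$ be a linear operator on $L^2(\RN)$ that maps $H^1(\RN)$ into itself. Suppose that, for some $M>0$,
\[
\|Tg\|_0\le M\|g\|_0\ \text{ on }L^2(\RN),\qquad
\|Tg\|_1\le M\|g\|_1\ \text{ on }H^1(\RN).
\]
Then $Tv\in H^s(\RN)$ and $\|Tv\|_s\le M\|v\|_s$ for every $v\in H^s(\RN)$.
\end{lemma}

\begin{proof}
For $t>0$ and $v\in L^2(\RN)$, let
\[
Q_t(v):=\min_{g\in H^1(\RN)}\big\{\|v-g\|_0^2+t\|g\|_1^2\big\}
=\int_{\RN}\frac{t|\xi|^2}{1+t|\xi|^2}\,|\hat v|^2\dd\xi .
\]
The equality holds because, for each $\xi$, the quantity $|\hat v-\hat g|^2+t|\xi|^2|\hat g|^2$ is smallest when $\hat g=\hat v/(1+t|\xi|^2)$, and this choice defines a function $g\in H^1(\RN)$. By Tonelli's theorem and the substitution $a=t|\xi|^2$,
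\begin{equation}\label{e:K}
\int_0^\infty Q_t(v)\,\frac{\mathrm{d}t}{t^{1+s}}=\kappa\,\|v\|_s^2,
\qquad \kappa:=\int_0^\infty\frac{\mathrm{d}a}{a^s(1+a)}\in(0,\infty).
\end{equation}
If $g$ is the minimizer for $Q_t(v)$, then $Tg$ is a competitor for $Q_t(Tv)$. Therefore
\[
Q_t(Tv)\le\|T(v-g)\|_0^2+t\|Tg\|_1^2\le M^2Q_t(v).
\]
Integrating in $t$ and applying \eqref{e:K} to $v$ and to $Tv$ proves the lemma.
\end{proof}

\section{Localized finite differences}\label{s:loc}

\subsection{Proof of the estimate \eqref{eq:key1}}
Since $T_hu-u=\phi\,(u_h-u)$ and $0\le\phi\le1$,
\begin{equation}\label{e:L2}
\|T_hu-u\|_0\le\|u_h-u\|_0
\stackrel{\eqref{e:transl}}{\le}2|h|^s\|u\|_s
\stackrel{\eqref{e:apriori}}{\le}2\Lambda|h|^s\|f\|_{\X'} .
\end{equation}
Squaring gives \eqref{eq:key1}. \qed

\subsection{Proof of Proposition \ref{p:contr}}
By Lemma~\ref{l:interp}, it suffices to prove \eqref{e:contr} with $0$ and $1$ in place of $s$.

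\smallskip\noindent
{\sc Step 1:} the $L^2$ norm. Let $g\in L^2(\RN)$ be scalar or vector valued. By convexity, $|T_hg|^2\le\phi|g_h|^2+(1-\phi)|g|^2$. We integrate and change variables in the first term:
\begin{equation}\label{e:step1}
\|T_hg\|_0^2\le\int_{\RN}\big(1+\phi(x-h)-\phi(x)\big)|g(x)|^2\dd x\le(1+L|h|)\,\|g\|_0^2 .
\end{equation}
In particular, $\|T_hg\|_0\le(1+L|h|)\|g\|_0$.

\smallskip\noindent
{\sc Step 2:} the $H^1$ seminorm. Let $g\in H^1(\RN)$. By the product rule, $T_hg\in H^1(\RN)$ and $\nabla T_hg=T_h\nabla g+(g_h-g)\nabla\phi$. We apply Step~1 to $\nabla g$, and \eqref{e:transl} with $\sigma=1$ to $g$:
\[
\|T_hg\|_1\le\|T_h\nabla g\|_0+L\|g_h-g\|_0\le(1+2L|h|)\,\|g\|_1 .
\]
This completes the proof. \qed

\subsection{Proof of the estimate \eqref{eq:key2}}
Let $v:=T_hu-u=\phi u_h-\phi u$. This function belongs to $H^s(\RN)$ by Proposition~\ref{p:contr}, and it vanishes a.e.\ outside $\Omega$ by \eqref{e:adm}. Thus $v\in\X$, and \eqref{e:weak} gives $[u,v]_s=(f,v)$. Expanding $\|T_hu\|_s^2=\|u+v\|_s^2$, we obtain
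\begin{equation}\label{e:square}
\|v\|_s^2=\|T_hu\|_s^2-\|u\|_s^2-2(f,v)
\stackrel{\eqref{e:contr}}{\le}4L|h|\,(1+L|h|)\,\|u\|_s^2+2|(f,v)| .
\end{equation}
By \eqref{e:apriori} and \eqref{e:duals} we have $\|u\|_s^2\le\Lambda^2\|f\|_0\|f\|_{\X'}$. By \eqref{e:L2} we have $|(f,v)|\le2\Lambda|h|^s\|f\|_0\|f\|_{\X'}$. Since $|h|\le|h|^s\le1$ and $\Lambda\ge1$, it follows that
\[
\|v\|_s^2\le4\Lambda^2\big(L(1+L)+1\big)\,|h|^s\,\|f\|_0\,\|f\|_{\X'} .
\]
As $L(1+L)+1\le(1+L)^2$, this proves \eqref{eq:key2} and hence Theorem~\ref{t:main}. \qed

\begin{remark}\label{r:more}
Inequalities \eqref{e:L2} and \eqref{e:square} hold for every $h$ satisfying \eqref{e:adm}. Hence, if $|h|\le R$ with $R\ge1$, then \eqref{eq:key1} is unchanged and \eqref{eq:key2} holds with its constant multiplied by $R^2$.

Moreover, the exponent $s$ in \eqref{eq:key2} is due only to the term $(f,v)$. If $\phi f\in H^{1-s}(\RN)$, then Plancherel's theorem and the bound $|e^{i\xi\cdot h}-1|\le|\xi||h|$ give
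\[
|(f,v)|=|(\phi f,u_h-u)|\le|h|\,\|\phi f\|_{1-s}\|u\|_s .
\]
For such data and $|h|<1$, \eqref{e:square} yields a full power of $|h|$:
\[
\|T_hu-u\|_s^2\le|h|\,\big(4L(1+L)\|u\|_s+2\|\phi f\|_{1-s}\big)\,\|u\|_s .
\]
\end{remark}

\end{document}
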